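# Potential automorphy of two-dimensional pieces of Scholl representations: a proof by class field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Long proved that two-dimensional $\ell$-adic representations of a totally real field which occur, over a fixed number field, in a system of Scholl representations are totally odd and potentially automorphic for a density-one set of primes $\ell$. The known proofs pass through general big-image theorems for compatible systems. We replace those theorems by Artin reciprocity, applied to one element of a number field. We also deduce the other two main theorems of their paper from the first.

## 1. Introduction

Representations are continuous, and $\bar r$ denotes the semisimplified reduction of $r$. We write $\mathrm{Fr}$ for arithmetic Frobenius. The cyclotomic character $\epsilon$ has Hodge–Tate weight $1$.

As in [LLL], a representation is *automorphic* if, under some isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$, its Frobenius eigenvalues at almost all places are the Satake parameters of an automorphic representation. This property is preserved by duals, direct sums and twists of finite order. If one member of a compatible system has it, all do.

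Scholl [Sc] attached representations $\rho_\ell:G_{\mathbb Q}\to \mathrm{GL}_d(\mathbb Q_\ell)$ to the cusp forms of weight $w+1\ge2$ on a finite-index subgroup of $\mathrm{SL}_2(\mathbb Z)$ whose modular curve has a suitable model over $\mathbb Q$. We semisimplify them, as in [LLL]. We also dualize them, which affects none of the theorems. They then have the following standard properties, for some finite set of primes $S$.

- **(S1)** For $p\notin S\cup\{\ell\}$, $\rho_\ell$ is unramified at $p$. The characteristic polynomial $Q_p$ of $\rho_\ell(\mathrm{Fr}_p)$ lies in $\mathbb Z[X]$ and is independent of $\ell$. Its complex roots have absolute value $p^{w/2}$.
- **(S2)** At $\ell$, $\rho_\ell$ is de Rham with all Hodge–Tate weights in $\{0,w\}$. It is crystalline there if $\ell\notin S$.

Fix a totally real field $F$ and a finite extension $K/F$. Call $\eta:G_F\to\mathrm{GL}_2(\overline{\mathbb Q}_\ell)$ a *piece of $\rho_\ell$* if $\eta|_{G_K}$ is a subrepresentation of $\rho_\ell|_{G_K}\otimes\overline{\mathbb Q}_\ell$.

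**Theorem A.** *Let $\{\rho_\ell\}$ satisfy (S1) and (S2), with $w\ge1$.*

*(a) For every $\ell$, every potentially reducible piece of $\rho_\ell$ is totally odd and automorphic.*

*(b) There is a set $\mathcal L$ of primes of Dirichlet density one such that, for $\ell\in\mathcal L$, every piece of $\rho_\ell$ is totally odd and potentially automorphic, and is automorphic if $F=\mathbb Q$. Any finite number of pieces of $\rho_\ell$ become automorphic over a common totally real field.*

This contains [LLL, Theorem A]. For Scholl's representations, $\mathcal L$ can be taken to contain all but finitely many primes (Remark 3). Theorems B and C of [LLL] are stated and proved in §4.

### Previous proofs

The difficulty in (b) is to establish oddness and residual irreducibility, which the automorphy theorems take as hypotheses. The pieces are not assumed to form a compatible system, and $\rho_\ell$ is usually not regular.

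Li, Liu and Long use Larsen's theorem on maximality of Galois images [La], through the integral models of monodromy groups in [BLGGT, §5.2]. With these they show that $\mathrm{Sym}^2\bar\eta$ is irreducible over $K(\zeta_\ell)$ whenever $\eta$ is strongly irreducible.

The shortest later route that I know is Hui's [H1, Theorems 1.2 and 3.12], [H2, Proposition 2.12]. It treats all but finitely many primes when the ramification is uniformly controlled, so I do not claim Remark 3 as a new result. It rests on Nori's theory, algebraic envelopes and the $\ell$-independence of formal bi-characters.

The residual irreducibility theorems of [PSW] and [BH] again build on Larsen's theorem. Pan's modularity theorem [Pa] allows a reducible reduction, but assumes oddness.

### What is new

The contribution is the proof. It uses no algebraic monodromy groups and never compares the image of $\bar\eta$ with that of $\eta$. It rests on three observations.

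1. It is enough to show that $\bar\eta$ is irreducible over the subfields of $K$ containing $F$ that *have a real place*. The residually dihedral case need not be excluded: its quadratic field is then totally imaginary, and this gives oddness.
2. This weaker irreducibility follows from reciprocity at one split prime. The contradiction is that $w/2\notin\{0,w\}$.
3. No uniform bound on ramification is needed. Dirichlet's theorem on primes in progressions is enough to give density one.

The reciprocity argument adapts the classical study of isogeny characters [Se2], [Mo], [LV]. The use of inertia at $\ell$ follows [Se2] and [CG, §2]. Part (a) is proved essentially as in [LLL].

## 2. Results used

We use three classical facts. The Artin map sends uniformizers to arithmetic Frobenius elements.

**(H) Hecke characters** [Se1, Chapters II–III]. Let $E$ be a number field. A de Rham character of $G_E$ that is unramified almost everywhere is automorphic. If $E$ has a real place, the character is $\epsilon^a$ times a character of finite order, for some $a\in\mathbb Z$.

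**(FL) Fontaine–Laffaille** [FL, Théorème 5.3]. Let $L/\mathbb Q_\ell$ be finite and unramified, with $\ell\ge w+2$. Let $V$ be a crystalline representation of $G_L$ with weights in $\{0,w\}$, and let $\chi:G_L\to\overline{\mathbb F}_\ell^\times$ be a constituent of $\bar V$. Viewed as a character of $L^\times$, it satisfies
$$\chi(u)\equiv\prod_{\tau:L\to\overline{\mathbb Q}_\ell}\tau(u)^{-a_\tau}\qquad(u\in\mathcal O_L^\times)$$
with all $a_\tau\in\{0,w\}$. The character $\bar\epsilon$ is given by the same formula with all $a_\tau=1$.

**(D) Dickson** [Di, Chapter XII]. Let $\ell\ge7$. A finite subgroup of $\mathrm{PGL}_2(\overline{\mathbb F}_\ell)$ with no fixed point on $\mathbb P^1$ is $A_4$, $S_4$ or $A_5$, or is dihedral of order prime to $\ell$, or contains a conjugate of $\mathrm{PSL}_2(\mathbb F_\ell)$.

We also quote the same automorphy theorems as [LLL]. Some such input is unavoidable, since Theorem A includes the modularity of elliptic curves over $\mathbb Q$.

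**(AC)** Restriction and induction along a solvable extension, meaning a tower of cyclic extensions, preserve automorphy [AC, Chapter 3].

For the last three statements, let $\ell>\max(7,2w+2)$ be unramified in $F$. Let $r:G_F\to\mathrm{GL}_2(\overline{\mathbb Q}_\ell)$ be unramified almost everywhere, and crystalline above $\ell$ with weights $0$ and $w$ at each embedding.

**(Odd)** If $\mathrm{Sym}^2\bar r|_{G_{F(\zeta_\ell)}}$ is irreducible, then $r$ is totally odd [CG, Proposition 2.5].

**(PA)** If $r$ is totally odd and $\bar r|_{G_{F(\zeta_\ell)}}$ is irreducible, then $r$ becomes automorphic over a finite totally real extension of $F$ [BLGGT, Theorem C and Lemma 1.4.3(2)]. One extension serves for any finite number of such $r$ [BLGGT, Theorem 4.5.1, descended as in Corollary 4.5.2].

**(Mod)** Under the hypotheses of (PA), if $F=\mathbb Q$ then $r$ is automorphic. This is Serre's conjecture [KW], [Ki] combined with [DFG, Theorem 0.3].

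## 3. Proof of Theorem A

Enlarge $K$ to be Galois over $\mathbb Q$, and then enlarge $S$ to contain the primes ramified in $K$. The field $F$ has only finitely many quadratic extensions unramified at the finite places outside $S$. Adjoin these and their conjugates to $K$. Then $K$ is still Galois over $\mathbb Q$ and unramified outside $S$.

It follows that a piece $\eta$ of $\rho_\ell$ is unramified outside $S\cup\{\ell\}$. Above $\ell$ it is de Rham, and it is crystalline if $\ell\notin S$.

### 3.1. Characteristic zero

**Lemma 1.** *Let $\eta$ be a piece of $\rho_\ell$. Then $\epsilon^{-w}\det\eta$ has finite order, and $\eta$ has weights $0$ and $w$ at each embedding. If a finite extension $E/F$ has a real place, then $\eta|_{G_E}$ is irreducible.*

*Proof.* By (H), $\det\eta$ is $\epsilon^a$ times a character of finite order. Applying (S1) at a prime that splits completely in $K$ gives $a=w$. At each embedding the two weights lie in $\{0,w\}$ and have sum $w$, so they are $0$ and $w$.

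A one-dimensional constituent of $\eta|_{G_E}$ would likewise be $\epsilon^a$ times a character of finite order. Then (S1) gives $a=w/2$, while (S2) gives $a\in\{0,w\}$. ∎

*Proof of Theorem A(a).* By Lemma 1, $\eta$ is irreducible. So its restriction to some open normal subgroup is a direct sum of two characters. These are distinct, since their weights differ. Hence $G_F$ permutes the two lines transitively, and $\eta$ is induced from a character of $G_M$ for a quadratic extension $M/F$. By (H) and (AC), $\eta$ is automorphic.

By Lemma 1, $M$ has no real place. Every complex conjugation therefore swaps the two lines and has determinant $-1$. ∎

### 3.2. The same obstruction modulo $\ell$

**Proposition 2.** *Let $F\subset E\subset K$, and suppose that $E$ has a real place. Call $\ell$ bad for $E$ if $\bar\eta|_{G_E}$ is reducible for some piece $\eta$ of $\rho_\ell$. Then the bad primes have density zero.*

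*Proof.* **Step 1: an inequality.** Embed $\overline{\mathbb Q}$ in $\mathbb C$ so that $E\subset\mathbb R$. Fix a prime $p\notin S$ that splits completely in $K$, and a prime $\mathfrak P$ of $K$ above $p$. Put $\mathfrak p=\mathfrak P\cap E$, and choose $h\ge1$ and $\alpha$ with $\mathfrak p^h=\alpha\mathcal O_E$. For $a\in\{0,w\}^{\mathrm{Hom}(E,K)}$ put
$$x_a=\prod_{\tau:E\to K}\tau(\alpha)^{a_\tau}.$$

Since $p$ splits completely, the primes $\tau^{-1}(\mathfrak P)$ of $E$ are distinct. So $\mathrm{ord}_{\mathfrak P}\,\tau(\alpha)$ is $h$ when $\tau$ is the inclusion $\tau_0$, and is $0$ otherwise. Complex conjugation permutes the $\tau$ and fixes $\tau_0$. Hence
$$\mathrm{ord}_{\mathfrak P}(x_a\overline{x_a})=2ha_{\tau_0}\ne hw,$$
and so $x_a\overline{x_a}\neq p^{hw}$. By (S1),
$$|x_a|\ne|\beta|^h\qquad\text{for every }a\text{ and every root }\beta\text{ of }Q_p.\tag{1}$$

**Step 2: a congruence.** For $q\in S$, let $P_q\subset G_{\mathbb Q}$ be a wild inertia group at $q$. Let $\ell\notin S$. The group $P_q$ is pro-$q$, and the kernel of $\mathrm{GL}_d(\mathbb Z_\ell)\to\mathrm{GL}_d(\mathbb F_\ell)$ is pro-$\ell$. So $\rho_\ell(P_q)$ embeds in $\mathrm{GL}_d(\mathbb F_\ell)$. Put
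$$m(\ell)=\prod_{q\in S}|\rho_\ell(P_q)|,\qquad N=2\,[K:E]\prod_{v}(\mathrm Nv-1),$$
where $v$ runs over the places of $E$ above $S$. The integer $N$ does not depend on $\ell$.

Let $\ell\notin S\cup\{p\}$ be bad, with $\ell\ge w+2$. Let $\chi:G_E\to\overline{\mathbb F}_\ell^\times$ be a constituent of the corresponding $\bar\eta|_{G_E}$. For $g\in G_K$, the value $\chi(g)$ is the reduction of an eigenvalue of $\rho_\ell(g)$.

Fix an embedding $\overline{\mathbb Q}\to\overline{\mathbb Q}_\ell$. Artin reciprocity gives $\prod_v\chi_v(\alpha)=1$, and the factors are as follows.

- At $\mathfrak p$, the factor is $\chi(\mathrm{Fr}_{\mathfrak p})^h\equiv\beta^h$ for a root $\beta$ of $Q_p$, because $p$ splits completely in $K$.
- By (FL), the factors above $\ell$ have product $\equiv x_a^{-1}$ for some $a$.
- At $v$ above $S$, the factor has order dividing $Nm(\ell)$. Indeed, $\alpha^{\mathrm Nv-1}$ is a principal unit, so it corresponds to an element $g$ of wild inertia. The element $g^{[K:E]}$ lies in $G_K$, and its image under $\rho_\ell$ has order dividing $m(\ell)$.
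- The factors at infinity are $\pm1$, and all remaining factors are $1$.

Write $m=m(\ell)$. Raising the reciprocity relation to the power $Nm$ gives $\beta^{hNm}\equiv x_a^{Nm}$. So $\ell$ divides the norm of the algebraic integer
$$\prod_{\beta,\,a}\bigl(\beta^{hNm}-x_a^{Nm}\bigr).$$
This number is nonzero by (1), and it depends on $\ell$ only through $m$. Therefore
$$\textit{a set of primes on which }m(\ell)\textit{ is bounded contains only finitely many bad primes.}\tag{2}$$

**Step 3: density.** The integer $m(\ell)$ is a product of primes in $S$ and divides $|\mathrm{GL}_d(\mathbb F_\ell)|$. So it divides $\Phi(\ell)$, where $\Phi(X)=\prod_{i=1}^d(X^i-1)$.

Let $\Sigma_k$ be the set of primes $\ell$ such that $q^k\mid\Phi(\ell)$ for some $q\in S$. Outside $\Sigma_k$ the function $m(\ell)$ is bounded. By (2), all but finitely many bad primes lie in $\Sigma_k$.

By Dirichlet's theorem, the density of $\Sigma_k$ is at most
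$$\sum_{q\in S}\mu_q\{x\in\mathbb Z_q^\times: q^k\mid\Phi(x)\},$$
where $\mu_q$ is the Haar probability measure. This tends to $0$ as $k\to\infty$, because $\Phi$ has only finitely many zeros. ∎

### 3.3. Proof of Theorem A(b)

Let $\mathcal L$ consist of the primes $\ell\notin S$ with $\ell>5w+2$ that are not bad for any of the finitely many fields $E$ in Proposition 2. This set has density one.

Let $\eta$ be a piece of $\rho_\ell$ with $\ell\in\mathcal L$. By Lemma 1, (PA) and (Mod), it suffices to show that $\eta$ is totally odd and that $\bar\eta|_{G_{F(\zeta_\ell)}}$ is irreducible.

Let $H$ and $H'$ be the projective images under $\bar\eta$ of $G_F$ and $G_{F(\zeta_\ell)}$. Then $H'\supset[H,H]$. Since $\ell$ is not bad for $F$, the group $H$ has no fixed point on $\mathbb P^1$.

We first show that *for each $v\mid\ell$, the image of inertia in $H$ contains an element of order greater than $5$.* Let $L$ be the unramified quadratic extension of $F_v$, and put $f=[L:\mathbb Q_\ell]$. Every two-dimensional representation of $G_{F_v}$ over $\overline{\mathbb F}_\ell$ becomes reducible on $G_L$. Let $\chi_1,\chi_2$ be the constituents of $\bar\eta|_{G_L}$.

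The character $\epsilon^{-w}\det\eta$ is crystalline and of finite order, hence unramified at $v$. So $\chi_1/\chi_2=\chi_1^2\bar\epsilon^{-w}$ on inertia. By (FL), this is the character $u\mapsto u^b$ of $\mathbb F_{\ell^f}^\times$, where
$$b=\sum_{i=0}^{f-1}\pm w\ell^i,\qquad\text{so that}\qquad 0<|b|\le w\,\frac{\ell^f-1}{\ell-1}.$$
Its order is at least $(\ell^f-1)/|b|\ge(\ell-1)/w>5$, as claimed.

Thus $H$ is not $A_4$, $S_4$ or $A_5$. By (D), two cases remain.

*Case 1: $H$ contains a conjugate of $\mathrm{PSL}_2(\mathbb F_\ell)$.* This subgroup is perfect, so it lies in $H'$. Hence $\bar\eta$ and $\mathrm{Sym}^2\bar\eta$ are both irreducible on $G_{F(\zeta_\ell)}$. By (Odd), $\eta$ is totally odd.

*Case 2: $H$ is dihedral of order prime to $\ell$.* Let $C\subset H$ be the cyclic subgroup of index two, and let $M/F$ be the corresponding quadratic extension. The image of inertia at $v\mid\ell$ is tame, hence cyclic. It has order greater than $5$, so it lies in $C$. Thus $M/F$ is unramified outside $S$, and so $M\subset K$.

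Now $\bar\eta|_{G_M}$ is reducible and $\ell\in\mathcal L$, so $M$ has no real place. Every complex conjugation $c\in G_F$ therefore maps into $H\smallsetminus C$. Thus $\eta(c)$ is a nonscalar involution, and $\det\eta(c)=-1$.

Finally, $F(\zeta_\ell)/F$ is totally ramified above $\ell$, so it does not contain $M$. Hence $H'$ contains an element of $H\smallsetminus C$. It also contains $[H,H]$, a nontrivial subgroup of $C$. This subgroup has exactly two fixed points on $\mathbb P^1$, and the elements of $H\smallsetminus C$ swap them. So $\bar\eta|_{G_{F(\zeta_\ell)}}$ is irreducible. ∎

**Remark 3.** Up to duality and semisimplification, Scholl's representations are subquotients of $H^w_c(X_{\overline{\mathbb Q}},\mathbb Q_\ell)$ for a fixed variety $X$. By [Be, Proposition 6.3.2], there is an open subgroup of inertia at $q$, independent of $\ell\ne q$, that acts unipotently on this cohomology. Its index bounds the order of the finite group $\rho_\ell(P_q)$. So $m(\ell)$ is bounded, and by (2) the set $\mathcal L$ contains all but finitely many primes. This remark is not used elsewhere.

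## 4. Theorems B and C

In [LLL], these theorems are obtained by rerunning the proof of Theorem A after a crystalline twist that depends on $\ell$. We avoid this by observing that the Clifford–Tate descent used there can be made uniform in $\ell$.

**Lemma 4.** *Let $F\subset M\subset L$ be number fields with $L/F$ Galois. There is a finite extension $K/L$, Galois over $\mathbb Q$, with the following property for every $\ell$.*

*Let $\sigma:G_M\to\mathrm{GL}_2(\overline{\mathbb Q}_\ell)$ be such that $\sigma|_{G_L}$ is irreducible and isomorphic to all its $G_F$-conjugates. Then $\sigma=\eta|_{G_M}\otimes\psi$ for a representation $\eta$ of $G_F$ and a character $\psi$ of $\mathrm{Gal}(K/M)$.*

*Proof.* Put $\Gamma=\mathrm{Gal}(L/F)$. The group $H^2(\Gamma,\mathbb Q/\mathbb Z)$ is finite, and $H^2(G_F,\mathbb Q/\mathbb Z)=0$ by Tate's theorem [Se3, §6.5]. So we can choose $K$ such that inflation to $\mathrm{Gal}(K/F)$ kills $H^2(\Gamma,\mathbb Q/\mathbb Z)$. As an abstract group, $\overline{\mathbb Q}_\ell^\times$ is the product of $\mathbb Q/\mathbb Z$ and a $\mathbb Q$-vector space. Hence the same inflation kills $H^2(\Gamma,\overline{\mathbb Q}_\ell^\times)$ for every $\ell$.

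For each $g$ in a set of representatives of $G_F/G_L$ containing $1$, choose $A(g)$ with
$$A(g)\sigma(h)A(g)^{-1}=\sigma(ghg^{-1})\qquad(h\in G_L),$$
taking $A(1)=1$. Extend $A$ to $G_F$ by $A(gh)=A(g)\sigma(h)$.

By Schur's lemma, $A(x)A(y)=c(x,y)A(xy)$ for a scalar $2$-cocycle $c$, and $c$ factors through $\Gamma\times\Gamma$. So $c(x,y)=b(x)b(y)/b(xy)$ for a function $b$ on $\mathrm{Gal}(K/F)$, with $b(1)=c(1,1)=1$. Then $\eta=A/b$ is a representation of $G_F$ that equals $\sigma$ on $G_K$. For $x\in G_M$, Schur's lemma shows that $\sigma(x)\eta(x)^{-1}$ is a scalar $\psi(x)$. ∎

**Theorem B.** *Let $\{\rho'_\ell\}$ be a compatible system of semisimple subrepresentations of a system of Scholl representations. Let $L/\mathbb Q$ be a finite Galois extension containing a solvable extension $M/\mathbb Q$. Suppose that, for every $\ell$,*

- *$\rho'_\ell|_{G_L}$ is a sum of copies of one irreducible two-dimensional representation, and*
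- *$\rho'_\ell\cong\mathrm{Ind}_{G_M}^{G_{\mathbb Q}}\sigma_\ell$ with $\dim\sigma_\ell=2$.*

*Then every $\rho'_\ell$ is automorphic.*

*Proof.* The restriction $\sigma_\ell|_{G_L}$ is the unique irreducible constituent of $\rho'_\ell|_{G_L}$. It is therefore isomorphic to all its $G_{\mathbb Q}$-conjugates. Lemma 4, with $F=\mathbb Q$, gives $\sigma_\ell=\eta_\ell|_{G_M}\otimes\psi_\ell$, where the $\eta_\ell$ are pieces relative to one field $K$.

By Theorem A, some $\eta_\ell$ is automorphic. By (AC), so are $\sigma_\ell$ and $\rho'_\ell$. Compatibility gives the result for every $\ell$. ∎

For the last theorem we undo the dualization of §1. Consider the universal elliptic curve with a point $P=(0,0)$ of order $5$:
$$\mathcal E_s:\quad y^2+(1-s)xy-sy=x^3-sx^2 .$$
Its invariants are
$$c_4=s^4-12s^3+14s^2+12s+1,\qquad \Delta=s^5(s^2-11s-1),$$
$$c_6=-(s^6-18s^5+75s^4+75s^2+18s+1).$$
It has four singular fibres, all multiplicative: at $0$, at $\infty$, and at the roots of $s^2-11s-1$. Let $j:U\to\mathbb P^1$ be the inclusion of the complement of these four points. Let $\mathcal F$ be the local system on $U$ with fibres $H^1(\mathcal E_s,\overline{\mathbb Q}_\ell)$.

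The cover $t^n=s$ is the modular curve of the group $\Gamma_n$ of [ALL] and [LLL]. The weight-three Scholl representation $\rho_{n,\ell}$ is the parabolic cohomology of the pullback of $\mathcal F$ to this cover. The group $\mu_n$ acts on it through $t\mapsto\zeta t$. By definition, $\rho^{\mathrm{new}}_{n,\ell}$ is the sum of the eigenspaces $V_\chi$ for the faithful characters $\chi$ of $\mu_n$.

**Theorem C.** *Let $n\ge2$ and $M=\mathbb Q(\zeta_n)$. There are two-dimensional representations $\sigma_\ell$ of $G_M$, whose semisimplifications form a compatible system, with $\rho^{\mathrm{new}}_{n,\ell}\cong\mathrm{Ind}_{G_M}^{G_{\mathbb Q}}\sigma_\ell$. Every $\rho^{\mathrm{new}}_{n,\ell}$ is potentially automorphic. It is automorphic if $n\le6$ or if $\sigma_\ell$ is potentially reducible.*

*Proof.* **The system $\sigma_\ell$.** Let $\chi$ be the character of $\mu_n$ given by an embedding $M\to\overline{\mathbb Q}_\ell$, and put $\sigma_\ell=V_\chi$. The group $G_{\mathbb Q}$ permutes the faithful eigenspaces transitively, with stabilizer $G_M$. This gives the induction formula.

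We have $V_\chi=H^1(\mathbb P^1_{\overline{\mathbb Q}},j_*(\mathcal F\otimes\mathcal K_\chi))$ for a Kummer sheaf $\mathcal K_\chi$. The four local monodromies of $\mathcal F$ are unipotent and nontrivial. So $j_*(\mathcal F\otimes\mathcal K_\chi)$ has zero stalks at $0$ and $\infty$, and one-dimensional stalks at the other two points. Its $H^0$ and $H^2$ vanish, and its Euler characteristic is $2\cdot(-2)+2=-2$. Hence $\dim\sigma_\ell=2$.

Away from $30n\ell$, the four points remain distinct and the ramification is tame, so this cohomology commutes with reduction. Let $k$ be a finite extension of a residue field of $M$ at such a place. By the Grothendieck–Lefschetz formula, the geometric Frobenius of $k$ has trace
$$-\sum_{s\in k^\times}\bigl(|k|+1-|\mathcal E_s(k)|\bigr)\,\chi\bigl(s^{(|k|-1)/n}\bigr)^{\pm1}$$
on $\sigma_\ell$. The sign in the exponent depends only on the convention for the $\mu_n$-action. This trace is an element of $\mathbb Z[\zeta_n]$ independent of $\ell$, which proves compatibility. It therefore suffices to prove each automorphy statement for one $\ell$.

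**A symmetry.** Put $F=M\cap\mathbb R$ and $L=\mathbb Q(\zeta_{2n})$. We have $s^4c_4(-1/s)=c_4(s)$ and $s^6c_6(-1/s)=c_6(s)$, so $\mathcal E_{-1/s}\cong\mathcal E_s$ over $\mathbb Q(s)$.

Hence, as noted in [LLL, §5], the map $t\mapsto\zeta_{2n}/t$ lifts to an automorphism of the family over $L$. This automorphism inverts the action of $\mu_n$, so $V_\chi\cong V_{\chi^{-1}}$ as representations of $G_L$. The $G_F$-conjugates of $V_\chi$ are $V_{\chi^{\pm1}}$. Thus $\sigma_\ell|_{G_L}$ is isomorphic to all its $G_F$-conjugates.

**Automorphy.** Suppose first that some $\sigma_\ell|_{G_L}$ is reducible. Since $[L:M]\le2$, the semisimplification of $\sigma_\ell$ is a sum of two characters or is induced from a character of $G_L$. Then $\rho^{\mathrm{new}}_{n,\ell}$ is automorphic by (H) and (AC).

Otherwise, Lemma 4 gives $\sigma_\ell=\eta_\ell|_{G_M}\otimes\psi_\ell$ for every $\ell$. The $\eta_\ell$ and their $G_{\mathbb Q}$-conjugates are pieces relative to one field $K$, and
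$$\rho^{\mathrm{new}}_{n,\ell}|_{G_M}\cong\bigoplus_{g\in\mathrm{Gal}(M/\mathbb Q)}\eta_\ell^g|_{G_M}\otimes\psi_\ell^g .$$
For $\ell\in\mathcal L$, Theorem A makes all the $\eta_\ell^g$ automorphic over one field $F'\supset F$. Since $[F'M:F']\le2$, (AC) shows that $\rho^{\mathrm{new}}_{n,\ell}$ is automorphic over $F'M$.

If some $\sigma_\ell$ is potentially reducible, then $\eta_\ell$ is automorphic by Theorem A(a). If $n\in\{2,3,4,6\}$, then $F=\mathbb Q$, and $\eta_\ell$ is automorphic for $\ell\in\mathcal L$. In both cases (AC) shows that $\rho^{\mathrm{new}}_{n,\ell}$ is automorphic.

**The case $n=5$.** Here the cover is a classical congruence modular curve. We check this over $\mathbb Q$.

The function $\phi=xy+y-x^2$ on $\mathcal E_s$ satisfies $(x+y-s)\phi=xy^2$, so it has divisor $5(P)-5(O)$. Its leading coefficient at $O$, in the parameter $-x/y$, is $-1$. Therefore $\phi\circ[5]=\gamma^5$ for a function $\gamma$ defined over $\mathbb Q(s)$. For $T\in\mathcal E_s[5]$ we have $\gamma(X+T)=e_5(T,P)\gamma(X)$, where $e_5$ is the Weil pairing.

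Since $\phi(-P)=\phi(0,s)=s$, the map $Q\mapsto\gamma(Q)$ is a Galois-equivariant bijection from $\{Q:5Q=-P\}/\langle P\rangle$ to the set of fifth roots of $s$. So the cover $t^5=s$ classifies cyclic subgroups of order $25$ containing $P$. It is the usual model of the modular curve for $\Gamma_1(5)\cap\Gamma_0(25)$. By [De], the constituents of $\rho_{5,\ell}$ are the representations attached to newforms of weight three. Thus $\rho_{5,\ell}=\rho^{\mathrm{new}}_{5,\ell}$ is automorphic. ∎

## References

- [AC] J. Arthur and L. Clozel, *Simple algebras, base change, and the advanced theory of the trace formula*, Ann. of Math. Studies 120, 1989.
- [ALL] A. O. L. Atkin, W.-C. W. Li and L. Long, *On Atkin and Swinnerton-Dyer congruence relations II*, Math. Ann. 340 (2008).
- [Be] P. Berthelot, *Altérations de variétés algébriques (d'après A. J. de Jong)*, Astérisque 241 (1997).
- [BH] G. Böckle and C.-Y. Hui, *On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems*, arXiv:2602.16452.
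- [BLGGT] T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, *Potential automorphy and change of weight*, Ann. of Math. 179 (2014).
- [CG] F. Calegari and T. Gee, *Irreducibility of automorphic Galois representations of GL(n), n at most 5*, Ann. Inst. Fourier 63 (2013). The erratum in arXiv:1104.4827 does not affect §2.
- [De] P. Deligne, *Formes modulaires et représentations ℓ-adiques*, Séminaire Bourbaki, exposé 355 (1969).
- [DFG] F. Diamond, M. Flach and L. Guo, *The Tamagawa number conjecture of adjoint motives of modular forms*, Ann. Sci. École Norm. Sup. 37 (2004). Numbering as in the version arXiv:2512.02348.
- [Di] L. E. Dickson, *Linear groups*, Teubner, 1901.
- [FL] J.-M. Fontaine and G. Laffaille, *Construction de représentations p-adiques*, Ann. Sci. École Norm. Sup. 15 (1982).
- [H1] C.-Y. Hui, *Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations*, arXiv:2208.04002.
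- [H2] C.-Y. Hui, *Monodromy of four dimensional irreducible compatible systems of ℚ*, arXiv:2208.04004.
- [Ki] M. Kisin, *Modularity of 2-adic Barsotti–Tate representations*, Invent. Math. 178 (2009).
- [KW] C. Khare and J.-P. Wintenberger, *Serre's modularity conjecture I, II*, Invent. Math. 178 (2009).
- [La] M. Larsen, *Maximality of Galois actions for compatible systems*, Duke Math. J. 80 (1995).
- [LLL] W.-C. W. Li, T. Liu and L. Long, *Potentially GL₂-type Galois representations associated to noncongruence modular forms*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1609.06414.
- [LV] E. Larson and D. Vaintrob, *Determinants of subquotients of Galois representations associated to abelian varieties*, arXiv:1110.0255.
- [Mo] F. Momose, *Isogenies of prime degree over number fields*, Compositio Math. 97 (1995).
- [Pa] L. Pan, *The Fontaine–Mazur conjecture in the residually reducible case*, J. Amer. Math. Soc. 35 (2022).
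- [PSW] S. Patrikis, A. Snowden and A. Wiles, *Residual irreducibility of compatible systems*, Int. Math. Res. Not. (2018); arXiv:1605.03936.
- [Sc] A. J. Scholl, *Modular forms and de Rham cohomology; Atkin–Swinnerton-Dyer congruences*, Invent. Math. 79 (1985).
- [Se1] J.-P. Serre, *Abelian ℓ-adic representations and elliptic curves*, Benjamin, 1968.
- [Se2] J.-P. Serre, *Propriétés galoisiennes des points d'ordre fini des courbes elliptiques*, Invent. Math. 15 (1972).
- [Se3] J.-P. Serre, *Modular forms of weight one and Galois representations*, in *Algebraic number fields* (Durham, 1975), Academic Press, 1977.
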